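\documentclass[leqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\td}{\widetilde}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spf}{Spf}

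\title{Balancing of harmonic tropicalizations via the special fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gubler, Jell and Rabinoff proved that the image of a Berkovich space under a harmonic tropicalization satisfies the balancing condition. We give a short proof of their theorem in its full generality. Tropical multiplicities are written as intersection numbers on the special fiber of a formal model, and balancing follows from one linear relation among cycles on that fiber. The proof uses no forms, currents, approximation or tropical intersection theory, and it does not assume the case of smooth tropicalizations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Real differential forms on a Berkovich space are obtained from forms on its tropical varieties. In the theory of Chambert-Loir and Ducros \cite{CLD}, these are the images of \emph{smooth} tropicalization maps, whose coordinates are $-\log|f|$ for invertible analytic functions $f$. Gubler, Jell and Rabinoff \cite{GJR} admit harmonic functions as coordinates, and so arrive at the larger sheaf of weakly smooth forms. Their theory rests on the theorem that the new tropical varieties are still balanced. This is what makes the integral of a compactly supported exact form vanish on a space without boundary. The purpose of this paper is to prove that theorem directly.

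\subsection{The Balancing Theorem}
Let $K$ be a non-trivially valued non-Archimedean field. The following is \cite[Theorem~9.7]{GJR}. The terms are recalled in Section~\ref{sec:prereq}.

\begin{thm}\label{thm:main}
Let $X$ be a compact good strictly $K$-analytic space of pure dimension $d$, and let $h\colon X\to\R^n$ be a harmonic tropicalization.
\begin{enumerate}
\item For every $x\in\Int(X)$, the weighted fan $h(X,x)_d$ is balanced.
\item The weighted polytopal complex $h(X)_d$ is balanced at every $(d-1)$-dimensional face which is not contained in $h(S_h(X)_d\cap\partial X)$.
\end{enumerate}
\end{thm}

We will prove this in Section~\ref{sec:balancing}, with ``good'' weakened to ``separated''. In particular, compact strictly analytic domains in good spaces are covered.

\subsection{Outline of the Proof}
After a linear projection, balancing says that a harmonic map $g\colon X\to\R^d$ has the same multiplicity over two points $(w_1,\dots,w_{d-1},a)$ and $(w_1,\dots,w_{d-1},b)$ on opposite sides of a wall. A piecewise linear function induces a divisor on each component of the special fiber of a suitable model. In Section~\ref{sec:divisors}, we check that these divisors add up to the zero cycle. In Section~\ref{sec:mult}, we apply this to
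\[
\max(g_d,a)-\max(g_d,b)
\]
and intersect with the line bundles of the functions $\max(g_i,w_i)$ for $i<d$. Away from its corner, each of these maxima is harmonic, so its line bundle is numerically trivial there. Only the components lying over the two given points can therefore contribute, and they contribute the two multiplicities with opposite signs.

\subsection{Relation to Earlier Work}
The proof in \cite{GJR} covers $h$ locally by a smooth tropicalization, which is balanced by \cite[3.6]{CLD}. It then shows that the currents $\mathrm{d}'\mathrm{d}''[h_i]$ vanish. This step uses Chow's lemma, Kleiman's theorem, approximation by Fubini--Study and smooth plurisubharmonic functions, and positivity of forms. Finally, balancing is transferred to $h$ by the tropical Poincar\'e--Lelong and projection formulas and a graph construction. None of these steps occurs below, nor does the piecewise linear structure on skeletons. The sharp boundary condition in (2) is credited in \cite{GJR} to Mihatsch. According to its introduction, the second version of \cite{CLD} recasts part of \cite{GJR} within its theory of G-forms; we use nothing from it and have not compared the details.

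Several of our ingredients are known. Testing balancing by the degrees of projections to $\R^d$ is the approach of \cite[3.5--3.6]{CLD} in the smooth case, where one has an actual finite flat morphism to a torus. Lemma~\ref{lem:index} is a local form of the Sturmfels--Tevelev formula \cite{ST}; compare \cite[Section~4]{GJR}. Lemma~\ref{lem:reciprocity} goes back to Bosch and L\"utkebohmert \cite{BL} for curves. In general it is an instance of commutativity in Gubler's intersection theory on formal schemes \cite{Gub}, and its proof by norms is classical. The numbers in Lemma~\ref{lem:intersection} are masses of Chambert-Loir's measures \cite{CL}, whose relation to tropical multiplicities is known from \cite{CLD,GK}. On skeletons of strictly semistable models, intersection theory on the special fiber has led to balancing conditions in \cite{Yu,GRW}, extending the slope formula for curves \cite{Thu,BPR}.

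We prove all of these lemmas. Our contribution is the truncation argument of Proposition~\ref{prop:invariance}, and the observation that it gives the whole of Theorem~\ref{thm:main}.

\section{Prerequisites}\label{sec:prereq}

\subsection{General Notation and Conventions}
From now on, $X$ is a compact separated strictly $K$-analytic space of pure dimension $d\geq1$; for $d=0$ there is nothing to prove. Compact good spaces are separated, and every space is good near its interior points. We write $\Gamma=-\log|K^\times|$, and $k$ is the residue field of $K$. For $x\in X$, the residue field of $\sH(x)$ is $\td\sH(x)$. If $|f(x)|\leq1$, then $\td f(x)\in\td\sH(x)$ is the class of $f(x)$. A line bundle or Cartier divisor on a $k$-scheme is \emph{numerically trivial} if it has degree zero on every proper curve.

\subsection{Non-Archimedean geometry}\label{art:interior}
We use the following form of Berkovich's description of the interior \cite[Proposition~2.5.2, Corollary~2.5.13]{Ber90}. Let $U=\mathscr M(\sA)$ be strictly affinoid, and let $f$ be an analytic function with $|f|\leq 1$ on a neighbourhood of $x$ in $U$. Then $\td f(x)$ is integral over the image of $\td\sA$ in $\td\sH(x)$. If $x\in\Int(U)$, then $\td f(x)$ is algebraic over $k$.

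Closed immersions and the structure maps of base extensions send boundary points to boundary points. The boundary of an analytic domain in $X$ lies in the union of $\partial X$ and its topological boundary. See \cite[Proposition~1.5.5]{Ber93}.

\subsection{Formal geometry and models}\label{art:models}
Suppose that $K$ is algebraically closed and $X$ is reduced. Every finite covering of $X$ by strictly affinoid domains comes from an open covering of a formal $K^\circ$-model $\fX$ with reduced special fiber $\fX_s$; see \cite[8.4]{Bosch} and \cite[1.10]{Gub}. By a \emph{chart} we mean an affine open $\fU\subset\fX$. It satisfies $\sO(\fU)=\sO(\fU_\eta)^\circ$.

The scheme $\fX_s$ is separated of pure dimension $d$. Each of its generic points is the reduction of a unique $x\in X$, and $\td\sH(x)$ is the function field of the corresponding component \cite[Proposition~2.4.4]{Ber90}. Moreover, $|\sH(x)^\times|=|K^\times|$. We use the following notation.

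\medskip
\begin{tabular}{rl}
$\Sigma$ & The finite set of points of $X$ reducing to generic points of $\fX_s$.\\
$V_x$ & The normalization of the component belonging to $x\in\Sigma$.\\
$\nu_x$ & The finite morphism $V_x\to\fX_s$.
\end{tabular}
\medskip

\noindent If $x\in\Sigma\cap\Int(X)$, then $V_x$ is proper over $k$ by \cite[Theorem~4.1]{Tem}.

\subsection{Piecewise linear and harmonic functions}\label{art:harmonic}
A function $u\colon X\to\R$ is \emph{piecewise linear} (PL) if $X$ has a finite covering by strictly affinoid domains on each of which $u=-\log|f|$ for a unit $f$. It is \emph{harmonic} if, on a compact strictly analytic neighbourhood of each point, $u=-\log\|1\|_\fL$ for a formal model $\fL$ of the trivial bundle which is numerically trivial on the special fiber. (In \cite{GJR} this is called $\Z$-harmonic.) A \emph{harmonic tropicalization} is a map to $\R^n$ with harmonic coordinates.

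Thus $u$ is harmonic when the metrics given by $u$ and $-u$ are both semipositive, and we use the basic properties of this notion from \cite[Section~3]{GM}. Harmonic functions form a group containing $\Gamma$, and they are stable under pull-back and base extension. If $u=-\log\|1\|_\fL$ is harmonic, where $\fL$ is a line bundle on any model of $X$, then $\fL$ is numerically trivial on the special fiber.

\subsection{Polyhedral geometry}
For a rational polytope $\sigma\subset\R^n$, let $\bL_\sigma$ be the linear space parallel to it and let $N_\sigma=\bL_\sigma\cap\Z^n$. A complex with weights $m_\sigma$ on its $d$-dimensional faces is \emph{balanced} at a $(d-1)$-dimensional face $\tau$ if
\[
\sum_{\sigma\succ\tau}m_\sigma v_\sigma\in\bL_\tau .
\]
Here $\sigma$ runs over the $d$-dimensional faces containing $\tau$, and $v_\sigma\in N_\sigma$ represents the generator of $N_\sigma/N_\tau$ pointing into $\sigma$. The condition is insensitive to subdivision.

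\subsection{Tropical multiplicities}\label{art:mult}
Let $K$ be algebraically closed and let $h\colon X\to\R^n$ have PL coordinates. We call $\omega\in\Gamma^n$ a \emph{regular value} of $h$ if every $x\in h^{-1}(\omega)$ lies in $\Int(X)$ and has a neighbourhood on which $h_i-\omega_i=-\log|f_i|$ for units $f_1,\dots,f_n$. By \ref{art:interior}, the field
\[
k(h,x)\coloneqq k\bigl(\td f_1(x),\dots,\td f_n(x)\bigr)\subset\td\sH(x)
\]
does not depend on the $f_i$. We set
\[
m_h(x)\coloneqq\length(\sO_{X,x})\,[\td\sH(x):k(h,x)]
\]
if $k(h,x)$ has transcendence degree $d$ over $k$, and $m_h(x)\coloneqq0$ otherwise. Let $m_h(\omega)$ be the sum of the $m_h(x)$ over $x\in h^{-1}(\omega)$. These are the multiplicities of \cite[4.1, 4.2(8), Section~8]{GJR}.

Let $Y$ run over the reduced irreducible components of $X$, with multiplicities $m_Y$. A point with $m_h(x)\neq0$ lies on exactly one $Y$, and $\length(\sO_{X,x})=m_Y$; see \cite[Remark~1.5.9, Example~3.2.10]{Duc18}. Hence
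\begin{equation}\label{eq:components}
m_h(\omega)=\sum_Y m_Y\,m_{h|_Y}(\omega).
\end{equation}

\subsection{Tropical varieties}\label{art:trop}
Let $K$ be arbitrary and let $h\colon X\to\R^n$ be a harmonic tropicalization. Cover $X$ by finitely many strictly affinoid domains $X_j$ on which $h=(-\log|f_{ij}|)_i$ for units $f_{ij}$. By \cite[Th\'eor\`eme~3.2]{Duc12}, the set $h(X)$ supports a $(\Z,\Gamma)$-polytopal complex $\Pi$ of dimension at most $d$ such that all $h(\partial X_j)$ lie in faces of dimension less than $d$.

Let $\sigma$ be a $d$-dimensional face of $\Pi$. If $K$ is algebraically closed, then every $\omega\in\relint(\sigma)\cap\Gamma^n$ is a regular value, and the \emph{weight} of $\sigma$ is $m_\sigma\coloneqq m_h(\omega)$. Independence of $\omega$ will be reproved in Remark~\ref{rem:constant}. For general $K$, the weights are defined after base change to the completed algebraic closure. The weighted $d$-dimensional part of $\Pi$ is denoted by $h(X)_d$. The weighted fan $h(X,x)_d$ is the germ at $h(x)$ of $h(U)_d$, for a sufficiently small compact strictly analytic neighbourhood $U$ of $x$.

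The \emph{$d$-skeleton} $S_h(X)_d$ is the closed set of points all of whose compact strictly analytic neighbourhoods have $d$-dimensional image. It meets each fiber of $h$ in a finite set. Indeed, let $x\in S_h(X)_d$. By \cite[Th\'eor\`eme~3.4, 0.13]{Duc12}, there are $j$ and a set $J$ of $d$ indices such that $(f_{ij})_{i\in J}$ maps $x\in X_j$ to the Gauss point of weight $(h_i(x))_{i\in J}$ in the $d$-dimensional torus. The fiber over such a point is zero-dimensional \cite[Lemma~1.5.11]{Duc18}, hence finite.

\section{Divisors on the special fiber}\label{sec:divisors}

In this section, $K$ is algebraically closed, $X$ is reduced, and $\fX$ is a model as in \ref{art:models}.

\subsection{The Divisors of a PL Function}
We say that $u\colon X\to\R$ is \emph{determined on $\fX$} if $\fX$ is covered by charts $\fU$ with $u=-\log|\gamma_\fU|$ on $\fU_\eta$ for some $\gamma_\fU\in\sO(\fU_\eta)^\times$. On overlaps, the ratios of the $\gamma_\fU$ have absolute value $1$, so they are units of $\sO_\fX$. The frames $\gamma_\fU^{-1}$ therefore define a line bundle $\fL(u)$ on $\fX$ with $u=-\log\|1\|_{\fL(u)}$.

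For $x\in\Sigma$, choose $c_x\in K^\times$ with $u(x)=-\log|c_x|$. The reductions at $x$ of the functions $\gamma_\fU/c_x$, for $x\in\fU_\eta$, are the local equations of a Cartier divisor $D_x(u)$ on $V_x$. It is additive in $u$, and its line bundle is $\nu_x^*\fL(u)$. We obtain a $(d-1)$-cycle
\[
Z_x(u)\coloneqq\nu_{x*}[D_x(u)]
\]
on $\fX_s$. If $u$ is harmonic, then $D_x(u)$ is numerically trivial by \ref{art:harmonic}.

\begin{lem}\label{lem:local}
Let $u$ be determined on $\fX$ and let $x\in\Sigma$. If $u-u(x)=-\log|f|$ near $x$ for a unit $f$, then $D_x(u)=\divisor(\td f(x))$. In particular, $D_x(u)=0$ if $u$ is constant near $x$, and $D_x(u)$ depends only on the germ of $u$ at $x$.
\end{lem}

\begin{proof}
The function $\gamma_\fU/(c_xf)$ has absolute value $1$ near $x$ in $\fU_\eta$. By \ref{art:interior}, its reduction and the inverse of its reduction are integral over $\sO(\fU_s)$. Hence both are regular on the normal variety $\nu_x^{-1}(\fU_s)$.
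\end{proof}

For a semistable curve, the next lemma says that the outgoing slopes at the two ends of an edge are opposite.

\begin{lem}[Reciprocity]\label{lem:reciprocity}
If $u$ is determined on $\fX$, then $\sum_{x\in\Sigma}Z_x(u)=0$ as a cycle on $\fX_s$.
\end{lem}

\begin{proof}
Let $W$ be a prime $(d-1)$-cycle, with coefficient $r$ in the sum. After restricting to a small chart around the generic point of $W$, we may assume that the sum is $r[W]$, that $\fX=\Spf(\sA^\circ)$, and that $u=-\log|\gamma|$ with $\gamma\in\sA^\times$. Let $\gamma_x\in\td\sH(x)^\times$ be the reduction of $\gamma/c_x$.

Choose a Noether normalization $T=K\langle t_1,\dots,t_d\rangle\subset\sA$. Its reduction $p\colon\fX_s\to\bA^d_k$ is finite \cite[6.3.5]{BGR}, so $\Sigma$ is the fiber over the Gauss point $\xi$. The fraction field of $T$ is stable \cite[Theorem~5.3.2/1]{BGR} and has divisible value group. As $\sA$ is reduced, this gives
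\[
\sA\otimes_T\sH(\xi)=\prod_{x\in\Sigma}\sH(x)
\qquad\text{and}\qquad
[\sH(x):\sH(\xi)]=[\td\sH(x):\td\sH(\xi)].
\]
By the first equality, the generic norm $\Nm(\gamma)$ of $\gamma$ over $T$ is the product of the norms of the $\gamma(x)$. By the second, a basis of $\td\sH(x)$ over $\td\sH(\xi)$ lifts to a basis of $\sH(x)^\circ$ over $\sH(\xi)^\circ$, so these local norms commute with reduction.

Since $T$ is normal, $\Nm(\gamma)$ is a unit of $T$. It is therefore a constant times an element with reduction $1$, and we conclude that $\prod_x\Nm(\gamma_x)\in k^\times$. By \cite[Proposition~1.4]{Ful},
\[
r\,p_*[W]=\sum_{x\in\Sigma}(p\circ\nu_x)_*\divisor(\gamma_x)=\divisor\Bigl(\prod_{x\in\Sigma}\Nm(\gamma_x)\Bigr)=0 .
\]
As $p$ is finite, $p_*[W]\neq0$, and hence $r=0$.
\end{proof}

\section{Invariance of tropical multiplicities}\label{sec:mult}

In this section, $K$ is algebraically closed. We first express the multiplicities of a map to $\R^d$ as intersection numbers.

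\begin{lem}\label{lem:intersection}
Let $X$ be reduced, and let $w$ be a regular value of a PL map $g\colon X\to\R^d$. Let $\fX$ be a model as in \ref{art:models} on which the $g_i$ are determined, and which is covered by charts on whose generic fibers no $g_i-w_i$ changes sign. Let $x\in g^{-1}(w)$. If $x\notin\Sigma$, then $m_g(x)=0$. If $x\in\Sigma$, then
\[
m_g(x)=D_x(\max(g_1,w_1))\cdots D_x(\max(g_d,w_d)),
\]
the intersection number on the proper variety $V_x$.
\end{lem}

\begin{proof}
Write $g_i-w_i=-\log|f_i|$ near $x$, and let $\phi_i=\td f_i(x)$. Let $\fU$ be one of the given charts with $x\in\fU_\eta$. By \ref{art:interior}, the element $\phi_i$ is integral over $\sO(\fU_s)$ if $g_i\geq w_i$ on $\fU_\eta$, and $\phi_i^{-1}$ is integral over it if $g_i\leq w_i$. In particular, the $\phi_i$ are algebraic over the residue field of the reduction of $x$. So they can be algebraically independent only if $x\in\Sigma$.

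Let $x\in\Sigma$. As $V_x$ is normal, the same integrality shows that each $\phi_i$ is a morphism $V_x\to\bP^1$. We have $D_x(\max(g_i,w_i))=\phi_i^*[0]$. Indeed, over a chart with $g_i\geq w_i$ both sides are $\divisor(\phi_i)$ by Lemma~\ref{lem:local}, and over a chart with $g_i\leq w_i$ both are zero. By the projection formula, the intersection number is the degree of $(\phi_1,\dots,\phi_d)\colon V_x\to(\bP^1)^d$. This is $m_g(x)$.
\end{proof}

The next proposition is the only place where harmonicity is used.

\begin{prop}\label{prop:invariance}
Let $g\colon X\to\R^d$ be a harmonic tropicalization, and let
\[
w^-=(w_1,\dots,w_{d-1},a)\quad\text{and}\quad w^+=(w_1,\dots,w_{d-1},b)
\]
be regular values with $a<b$. Let $I$ be the closed segment joining them. If $g_d$ is constant in a neighbourhood of each point of $\partial X\cap g^{-1}(I)$, then $m_g(w^-)=m_g(w^+)$.
\end{prop}

\begin{proof}
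The hypotheses pass to the irreducible components, so by \eqref{eq:components} we may assume that $X$ is reduced. By \ref{art:models}, there is a model $\fX$ which satisfies the assumptions of Lemma~\ref{lem:intersection} for both $w^-$ and $w^+$. The functions
\[
u_i=\max(g_i,w_i)\ \ (i<d),\qquad u^-=\max(g_d,a),\qquad u^+=\max(g_d,b)
\]
and $u=u^--u^+$ are determined on $\fX$. For a proper $(d-1)$-dimensional subvariety $W$ of $\fX_s$, let
\[
e(W)\coloneqq\deg\bigl(c_1(\fL(u_1))\cdots c_1(\fL(u_{d-1}))\cap[W]\bigr),
\]
and extend $e$ linearly. Put $\Sigma'=\Sigma\cap\Int(X)\cap g^{-1}(I)$. The cycle $Z=\sum_{x\in\Sigma'}Z_x(u)$ has proper support, and we claim that $e(Z)=0$.

Let $W$ be a component of $Z$. By Lemma~\ref{lem:reciprocity}, it is also a component of $Z_y(u)$ for some $y\in\Sigma\setminus\Sigma'$. Then $u$ is not constant near $y$, by Lemma~\ref{lem:local}. Hence $a\leq g_d(y)\leq b$, and $g_d$ is not constant near $y$. If $g(y)$ were in $I$, our hypothesis would give $y\in\Int(X)$ and so $y\in\Sigma'$. Therefore $g_i(y)\neq w_i$ for some $i<d$. Near $y$, the function $u_i$ agrees with one of the harmonic functions $g_i$ and $w_i$, so $D_y(u_i)$ is numerically trivial. Since $W\subset\nu_y(V_y)$, the projection formula gives $e(W)=0$. This proves the claim.

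Computing $e(Z)$ on the varieties $V_x$, we obtain
\[
\sum_{x\in\Sigma'}D_x(u_1)\cdots D_x(u_{d-1})\cdot D_x(u^-)
=\sum_{x\in\Sigma'}D_x(u_1)\cdots D_x(u_{d-1})\cdot D_x(u^+).
\]
If $x\in\Sigma'$ and $g(x)\neq w^\pm$, then $u^\pm$ agrees near $x$ with $g_d$ or with a constant. So $D_x(u^\pm)$ is numerically trivial and the corresponding term vanishes. As $w^\pm$ is a regular value, $\Sigma'$ contains all of $\Sigma\cap g^{-1}(w^\pm)$. By Lemma~\ref{lem:intersection}, the two sides are $m_g(w^-)$ and $m_g(w^+)$.
\end{proof}

To pass from $\R^n$ to $\R^d$, we need the effect of a linear projection on multiplicities.

\begin{lem}\label{lem:index}
Let $h$ and $\Pi$ be as in \ref{art:trop}, let $\sigma\in\Pi$ have dimension $d$, and let $Q\colon\Z^n\to\Z^d$ be a homomorphism which is injective on $N_\sigma$. If $h(x)\in\relint(\sigma)\cap\Gamma^n$, then
\[
m_{Q\circ h}(x)=[\Z^d:Q(N_\sigma)]\;m_h(x).
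\]
\end{lem}

\begin{proof}
Write $h_i-h_i(x)=-\log|f_i|$ near $x$. For an integral linear form $\mu=(\mu_1,\dots,\mu_n)$ on $\R^n$, let $\phi^\mu$ be the reduction at $x$ of $f^\mu=\prod f_i^{\mu_i}$. A neighbourhood of $x$ maps into $\sigma$. So if $\mu$ vanishes on $N_\sigma$, then $|f^\mu|=1$ near the interior point $x$, and $\phi^\mu\in k^\times$ by \ref{art:interior}.

Lift a basis of the dual of $N_\sigma$ to integral linear forms on $\R^n$, and let $s_1,\dots,s_d$ be the corresponding elements $\phi^\mu$. Then $k(h,x)=k(s_1,\dots,s_d)$, and $k(Q\circ h,x)$ is generated by the $d$ monomials in the $s_i$ whose exponents form the matrix of $Q|_{N_\sigma}$. The two fields have the same transcendence degree. If it is $d$, then their relative degree is the absolute value of the determinant of this matrix.
\end{proof}

\begin{rem}\label{rem:constant}
It follows that the weights in \ref{art:trop} are well defined. Let $\sigma$ and $Q$ be as above. Let $P$ be a small cube with vertices in $\Gamma^n$ and interior $P^\circ$, such that $P\cap h(X)\subset\relint(\sigma)$. Consider $g=Q\circ h$ on $h^{-1}(P)$. No boundary point maps to the open set $Q(\sigma\cap P^\circ)$, and the $\Gamma$-points of this set are regular values. Moving one coordinate at a time, Proposition~\ref{prop:invariance} shows that $m_g$ is constant on the $\Gamma$-points of any box in this set. By Lemma~\ref{lem:index} and connectedness, $m_h$ is constant on $\relint(\sigma)\cap\Gamma^n$.
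\end{rem}

\section{The balancing condition}\label{sec:balancing}

In this section, we prove Theorem~\ref{thm:main}. We begin with the global statement and then deduce the local one.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Base extension does not change $h(X)$, and it maps the boundary and the $d$-skeleton into those of $X$. By the definition of the weights, we may thus assume that $K$ is algebraically closed. Let $\Pi$ be as in \ref{art:trop}, and let $\tau\in\Pi$ be a $(d-1)$-dimensional face with a point $\omega_0\notin h(S_h(X)_d\cap\partial X)$.

First we choose a point of $\tau$ near which the boundary is harmless. The compact set $\partial X\cap h^{-1}(\omega_0)$ misses $S_h(X)_d$. Hence it lies in the topological interior $B^\circ$ of a compact strictly analytic domain $B$ with $\dim h(B)<d$. Write $h(B)$ as a finite union of polytopes, and let $E$ be the union of those which are not contained in the affine span of $\tau$. Then $E\cap\tau$ is nowhere dense in $\tau$, and the compact set $E'=h(\partial X\setminus B^\circ)$ misses $\omega_0$. So there is a point of $\relint(\tau)\cap\Gamma^n$ outside $E\cup E'$. After translating $h$, we may assume that it is the origin.

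Choose $\rho\in\Gamma_{>0}$ so small that $P=[-\rho,\rho]^n$ misses $E$, $E'$ and all faces of $\Pi$ not containing $\tau$. Then:
\begin{enumerate}
\item[($*$)] Every $x\in\partial X$ with $h(x)\in P^\circ$ has a neighbourhood which $h$ maps into $\bL_\tau$.
\end{enumerate}

Next we choose a projection. Let $q\colon\Z^n\to\Z^{d-1}$ be a homomorphism which restricts to an isomorphism on $N_\tau$. For the $d$-dimensional faces $\sigma\succ\tau$, we may take the vectors $v_\sigma$ in $\ker(q)$. Let $\lambda$ be an integral linear form which vanishes on $\bL_\tau$ but on no $v_\sigma$. Such forms span the annihilator of $\bL_\tau$, so it is enough to prove that
\[
\sum_{\sigma\succ\tau}m_\sigma\lambda(v_\sigma)=0 .
\]
Let $Q=(q,\lambda)$. Since $N_\sigma=N_\tau\oplus\Z v_\sigma$, we have $[\Z^d:Q(N_\sigma)]=|\lambda(v_\sigma)|$.

We apply Proposition~\ref{prop:invariance} to the harmonic tropicalization $g=Q\circ h$ on the compact strictly analytic domain $X'=h^{-1}(P)$, with $w^\pm=(0,\dots,0,\pm\varepsilon)$. Here $\varepsilon\in\Gamma_{>0}$ is so small that every
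\[
\omega_\sigma\coloneqq\varepsilon\,v_\sigma/|\lambda(v_\sigma)|
\]
lies in $P^\circ\cap\relint(\sigma)$. A non-zero point of $h(X')$ on which $q$ vanishes lies on one of the rays $\R_{>0}v_\sigma$. This has two consequences. First, $h$ maps $g^{-1}(I)$ into $P^\circ$. Therefore $\partial X'\cap g^{-1}(I)\subset\partial X$, and $g_d=\lambda\circ h$ vanishes near this set by ($*$). Second, $g^{-1}(w^\pm)$ is the disjoint union of the fibers $h^{-1}(\omega_\sigma)$ with $\pm\lambda(v_\sigma)>0$. So $w^\pm$ is a regular value, and Lemma~\ref{lem:index} gives
\[
m_g(w^\pm)=\sum_{\pm\lambda(v_\sigma)>0}m_\sigma\,|\lambda(v_\sigma)| .
\]
The proposition now yields $\sum_{\sigma\succ\tau} m_\sigma\lambda(v_\sigma)=m_g(w^+)-m_g(w^-)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $x\in\Int(X)$. The set $S_h(X)_d\cap h^{-1}(h(x))$ is finite by \ref{art:trop}. Let $U$ be any compact strictly analytic neighbourhood of $x$ which contains no point of this set other than possibly $x$. Since $x\in\Int(U)$ and $S_h(U)_d\subset S_h(X)_d$, we have $h(x)\notin h(S_h(U)_d\cap\partial U)$. By part (2) applied to $U$, the complex $h(U)_d$ is balanced at every $(d-1)$-dimensional face containing $h(x)$. Thus $h(X,x)_d$ is balanced.
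\end{proof}

\end{document}
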